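\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{s_{\mathrm P}}
\newcommand{\sCex}{s_{\mathrm C}^{\mathrm{ex}}}
\newcommand{\sCnec}{s_{\mathrm C}^{\mathrm{nec}}}
\newcommand{\sCs}{s_{\mathrm C}^{\sharp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\subjclass[2020]{35K57, 35C07, 35B40}
\keywords{Traveling waves; critical wave speed; plant--consumer models; degenerate consumer dynamics.}

\begin{document}

\title[A short proof of the propagation-window bounds]
{A Short Proof of the Propagation-Window Bounds for Degenerate Plant--Consumer Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

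\begin{abstract}
Chen, Hsiao, Hung, Li and Wang proved that the set $\mathcal S$ of speeds of extinction-to-coexistence waves in a weakly interacting system of $N$ plants and $N$ consumers satisfies $(\sP,\sCex)\subseteq\mathcal S\subseteq[\sP,\sCnec)$. We give a short, self-contained proof. Existence comes from a problem on a bounded interval in which the value of each plant is prescribed at the midpoint. No upper or lower solutions are constructed. The upper speed bound comes from convexity and Gronwall's inequality, with no center manifold and no decay rates. The argument also yields a wave at the critical speed $\sP$ and a larger existence interval, and it determines $\mathcal S$ when the plants do not compete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Vegetation can spread into bare ground on its own, whereas a herbivore grows only where its food has already arrived. A front that carries both must be fast enough for the plants and slow enough for the animals. This suggests a question:
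\begin{quote}
At which speeds can a community of plants and consumers advance as a single front?
\end{quote}

For a savanna model with four species, Chen, Hsiao and Wang \cite{CHW} constructed such fronts under restrictions on the diffusion rates. Chen, Hsiao, Hung, Li and Wang \cite{CHHLW} removed these restrictions, allowed any number of species, and showed that the possible speeds lie in a bounded window. The purpose of this paper is to prove their theorem by a much shorter route.

The model of \cite{CHHLW}, for plant densities $u_i$ and consumer densities $v_i$, is
\begin{equation}\label{eq:pde}
\left\{
\begin{aligned}
\partial_tu_i&=d_i\partial_{xx}u_i+r_iu_i\bigl(A_i(u,v)-u_i\bigr),\\
\partial_tv_i&=D_i\partial_{xx}v_i+e_iv_i(u_i-v_i),
\end{aligned}
\right.
\qquad i\in[N]:=\{1,\dots,N\},
\end{equation}
where
\[
A_i(u,v):=1-\kappa_{ii}v_i-\sum_{j\ne i}\kappa_{ij}u_j .
\]
The constants $d_i,D_i,r_i,e_i,\kappa_{ii}$ are positive, and $\kappa_{ij}\ge0$ for $j\ne i$. Throughout, the matrix $K=(\kappa_{ij})$ satisfies the weak-interaction condition
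\begin{equation}\label{eq:weak}
\Theta:=\max_{i\in[N]}\sum_{j\in[N]}\kappa_{ij}<1 .
\end{equation}
The coexistence state is then $E^*=(u^*,u^*)$ with $u^*=(I+K)^{-1}\mathbf 1\in(0,1]^N$; see Appendix~\ref{app:eq}. The system is degenerate in the sense that the consumer reaction terms are quadratic at the origin.

A solution of the form $(u,v)(x,t)=(U,V)(\xi)$, $\xi=x+st$, satisfies
\begin{equation}\label{eq:tw}
\left\{
\begin{aligned}
d_iU_i''-sU_i'+r_iU_i\bigl(A_i(U,V)-U_i\bigr)&=0,\\
D_iV_i''-sV_i'+e_iV_i(U_i-V_i)&=0,
\end{aligned}
\right.
\qquad i\in[N].
\end{equation}
By a \emph{wave} we mean a solution of \eqref{eq:tw} on $\R$ whose components are all strictly positive and for which
\begin{equation}\label{eq:bc}
(U,V)(-\infty)=(0,0),\qquad (U,V)(+\infty)=E^* .
\end{equation}
Let $\mathcal S$ be the set of all $s\in\R$ for which a wave exists. Put
\[
\sigma_i:=1-\sum_{j\in[N]}\kappa_{ij},\qquad
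\tau_i:=1-\sum_{j\ne i}\kappa_{ij},
\]
so that $0<\sigma_i<\tau_i\le1$, and define
\begin{gather*}
\sP:=\max_i2\sqrt{d_ir_i},\\
\sCex:=\min_i2\sqrt{D_ie_i\sigma_i},\qquad
\sCs:=\min_i2\sqrt{D_ie_i\tau_i},\qquad
\sCnec:=\min_i2\sqrt{D_ie_i}.
\end{gather*}
Thus $\sCex<\sCs\le\sCnec$. The main result of \cite{CHHLW} is $(\sP,\sCex)\subseteq\mathcal S\subseteq[\sP,\sCnec)$. We prove the stronger statement
\begin{equation}\label{eq:window}
\boxed{\ [\sP,\sCs)\subseteq\mathcal S\subseteq[\sP,\sCnec).\ }
\end{equation}
It consists of the following three theorems. We begin with the left inclusion.

\begin{theorem}[Existence]\label{thm:ex}
For every $s$ with $\sP\le s<\sCs$ there is a wave $(U,V)\in C^\infty(\R,\R^{2N})$ of speed $s$.
\end{theorem}

This contains \cite[Theorem~1.1]{CHHLW}, and it includes the endpoint $s=\sP$, which was left open there. The proof in \cite{CHHLW} traps a solution between barriers assembled from exponential, logistic and Gaussian pieces. We solve \eqref{eq:tw} on $[-L,L]$ instead, with zero derivatives at $L$ and with the conditions $U_i(0)=\sigma_i/2$ and $V_i(-L)=1$. A plant cannot decrease while it is below the level $\sigma_i$, so its value at the origin holds its front in place as $L\to\infty$. A consumer cannot disappear in this limit, because its positive approximations would then have to oscillate.

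\begin{theorem}[Nonexistence at low speeds]\label{thm:low}
There is no wave of speed $s<\sP$.
\end{theorem}

This is \cite[Theorem~1.2]{CHHLW}. We prove it with the same two ingredients, an integration of the plant equation and Sturm's oscillation argument. Both are needed elsewhere in this paper.

\begin{theorem}[Nonexistence at high speeds]\label{thm:high}
There is no wave of speed $s\ge\sCnec$.
\end{theorem}

This is \cite[Theorem~1.3]{CHHLW}. The original proof first shows that $V_i'/V_i\to s/D_i$ at $-\infty$, using a center manifold, an exponential tracking theorem and asymptotic integration. It then examines a crossing of the level $s/(2D_i)$. We keep this level but argue from $+\infty$: if $s\ge2\sqrt{D_ie_i}$, convexity gives $V_i'/V_i\le s/(2D_i)$ everywhere. Since $U_i$ is integrable at $-\infty$, this prevents $V_i$ from tending to zero there.

It is also shown in \cite[Proposition~1.1]{CHHLW}, by an exact solution for one set of coefficients, that waves can travel faster than $\sCex$. By \eqref{eq:window}, this happens whenever the original existence interval is nonempty.

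\begin{proposition}[Waves beyond the constructive threshold]\label{prop}
If $\sP<\sCex$, then $\mathcal S$ contains a nonempty open subinterval of $(\sCex,\sCnec)$. Such coefficients exist for every $N$. If $K$ is diagonal, in particular if $N=1$, then $\mathcal S=[\sP,\sCnec)$.
\end{proposition}

For general $K$ we do not decide which speeds in $[\sCs,\sCnec)$ belong to $\mathcal S$.

Several of the ideas used below come from earlier work. Approximating a front on bounded intervals with a normalization at the origin is classical; see Berestycki, Nicolaenko and Scheurer \cite{BNS}, where the normalization selects the speed. Here the speed is given, and there is one normalization for each plant, which takes the place of its left boundary condition. Lemma~\ref{lem:limits} is a form of the fluctuation method \cite{HHG}. The way we apply it condenses the contracting-rectangle, or shrinking-box, arguments of \cite{LR,CHW,CHHLW} into one inequality.

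Each consumer equation can also be read as a Fisher--KPP equation in the shifting environment $U_i$. For such scalar equations with an environment that vanishes at the leading edge, the upper speed threshold and the role of integrability were studied by Berestycki and Fang \cite{BF} and by Tang, Wu and Wu \cite{TWW}.

We use no result from these papers. Beyond elementary analysis and uniqueness for linear ordinary differential equations, we need only Schauder's theorem: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem~11.1]{GT}.

\section{The traveling-wave system on bounded intervals for \texorpdfstring{$s\ge\sP$}{s >= sP}}\label{sec:bvp}

Two facts will be used repeatedly. First,
\begin{equation}\label{eq:A}
\sigma_i\le A_i(u,v)\le1\qquad\text{for }(u,v)\in[0,1]^{2N}.
\end{equation}
Second, for $d>0$ and a function $c=c(\xi)$, the substitution $w=e^{-s\xi/(2d)}y$ turns
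\begin{equation}\label{eq:liou}
dy''-sy'+cy=0\qquad\text{into}\qquad dw''=\Bigl(\frac{s^2}{4d}-c\Bigr)w .
\end{equation}
In particular, $w$ is convex on any interval where $y\ge0$ and $c\le s^2/(4d)$.

\subsection{A monotonicity lemma}

\begin{lemma}\label{lem:mono}
Let $d>0$ and $m\in\R$, and let $y\in C^2([\alpha,\beta])$ satisfy $dy''-sy'+f=0$ and $y'(\beta)=0$.
\begin{enumerate}
\item[(i)] If $f\ge0$ wherever $y<m$, then $\min\{y,m\}$ is nondecreasing.
\item[(ii)] If $f\le0$ wherever $y>m$, then $\max\{y,m\}$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y(\xi)<m$. Let $\eta$ be the first point of $[\xi,\beta]$ at which $y=m$, or let $\eta=\beta$ if there is none. In both cases $y'(\eta)\ge0$. For $\xi\le t<\eta$ we have
\[
\bigl(e^{-st/d}y'(t)\bigr)'=-d^{-1}e^{-st/d}f(t)\le0,
\]
so $y'(\xi)\ge0$. Thus $y'\ge0$ wherever $y<m$, which gives (i). For (ii), apply (i) to $-y$.
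\end{proof}

\subsection{The normalized problem}

\begin{lemma}\label{lem:bvp}
Let $s\ge\sP$ and $L>0$. System \eqref{eq:tw} has a solution on $[-L,L]$ with
\begin{equation}\label{eq:norm}
U_i(0)=\sigma_i/2,\qquad V_i(-L)=1,\qquad U_i'(L)=V_i'(L)=0\qquad(i\in[N]),
\end{equation}
such that, for every $i$,
\begin{enumerate}
\item[(a)] $0<U_i\le1$, $0<V_i\le1$, $|U_i'|\le r_i/s$ and $|V_i'|\le e_i/s$;
\item[(b)] $\min\{U_i,\sigma_i\}$ is nondecreasing;
\item[(c)] $U_i(\xi)\ge\sigma_i/2$ and $V_i(\xi)\ge\min\{V_i(0),\sigma_i/2\}$ for $\xi\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a truncated system.}
Write $\hat z:=\min\{1,\max\{0,z\}\}$, componentwise, and replace the reaction terms in \eqref{eq:tw} by
\[
F_i:=r_i\hat U_i\bigl(A_i(\hat U,\hat V)-\hat U_i\bigr),\qquad
G_i:=e_i\hat V_i(\hat U_i-\hat V_i).
\]
Then $|F_i|\le r_i$ and $|G_i|\le e_i$. For continuous $f$, the conditions $dy''-sy'+f=0$ and $y'(L)=0$ are equivalent to $y'=J_df$, where
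\[
(J_df)(\xi):=\frac1d\int_\xi^Le^{-s(t-\xi)/d}f(t)\,dt,\qquad
\|J_df\|_\infty\le\frac{\|f\|_\infty}{s}.
\]
Let $X$ be the set of $(U,V)\in C([-L,L],\R^{2N})$ such that $U_i(0)=\sigma_i/2$, $V_i(-L)=1$, and $U_i$, $V_i$ have Lipschitz constants at most $r_i/s$, $e_i/s$, respectively. This set is nonempty, convex and, by the Arzel\`a--Ascoli theorem, compact. The map
\[
(U,V)\longmapsto\Bigl(\frac{\sigma_i}2+\int_0^\xi J_{d_i}F_i,\ \ 1+\int_{-L}^\xi J_{D_i}G_i\Bigr)_{i\in[N]}
\]
is continuous from $X$ to $X$. By Schauder's theorem it has a fixed point. This is a $C^2$ solution of the truncated system that satisfies \eqref{eq:norm} and the derivative bounds in (a).

\emph{Step 2: bounds.}
We apply Lemma~\ref{lem:mono} to each component. By \eqref{eq:A}, $F_i\ge0$ wherever $U_i<\sigma_i$. This gives (b), and hence $U_i\le\sigma_i/2$ on $[-L,0]$ and $U_i\ge\sigma_i/2$ on $[0,L]$. Also, $F_i\le0$ wherever $U_i>1$. Since $U_i(-L)\le1$, it follows that $U_i\le1$.

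Next, $G_i=0$ wherever $V_i<0$, and $G_i\le0$ wherever $V_i>1$. Since $V_i(-L)=1$, we get $0\le V_i\le1$. On $[0,L]$ we have $G_i\ge0$ wherever $V_i<\sigma_i/2$. Lemma~\ref{lem:mono}(i) on this interval completes the proof of (c).

\emph{Step 3: positivity.}
Suppose that $U_i$ has a zero, and let $\alpha<0$ be the largest one. On $[\alpha,L]$ the function $U_i=\hat U_i$ solves $d_iU_i''-sU_i'+cU_i=0$ with
\[
c=r_i\bigl(A_i(\hat U,\hat V)-U_i\bigr)\le r_i\le\frac{s^2}{4d_i}.
\]
By \eqref{eq:liou}, $w=e^{-s\xi/(2d_i)}U_i$ is convex there. Since $w'(L)=-sw(L)/(2d_i)<0$, it is decreasing. Thus $w(\alpha)>w(L)>0$, a contradiction.

Hence $U_i>0$ for all $i$, the truncation has no effect, and $(U,V)$ solves \eqref{eq:tw}. Finally, $V_i\ge0$ solves a linear homogeneous equation. A zero of $V_i$ in $(-L,L]$ would also be a zero of $V_i'$, and would force $V_i\equiv0$. This is excluded by $V_i(-L)=1$.
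\end{proof}

\subsection{Passage to the whole line}\label{sec:limit}
Fix $s\ge\sP$. By (a) and \eqref{eq:tw}, the solutions of Lemma~\ref{lem:bvp} are bounded in $C^2$, uniformly in $L$. Along a sequence $L_n\to\infty$ they therefore converge in $C^1_{\mathrm{loc}}(\R)$, and by \eqref{eq:tw} also in $C^2_{\mathrm{loc}}(\R)$. Denote this sequence of solutions by $(U^n,V^n)$ and its limit by $(U,V)$.

The limit solves \eqref{eq:tw} on $\R$, and is smooth because the nonlinearity is polynomial. It takes values in $[0,1]^{2N}$, has bounded first derivatives, and satisfies (b), (c) and $U_i(0)=\sigma_i/2$. By the double-zero argument of Step~3, each component is either strictly positive or identically zero. In particular, every $U_i$ is strictly positive.

\section{Asymptotic behavior}

All $2N$ equations in \eqref{eq:tw} have the form
\begin{equation}\label{eq:log}
dy''-sy'+ry\bigl(a(\xi)-y\bigr)=0,\qquad d,r>0,
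\end{equation}
with $a=A_i(U,V)$ for $y=U_i$, and $a=U_i$ for $y=V_i$. One scalar lemma therefore covers every component at both ends of the line.

\begin{lemma}\label{lem:limits}
Let $a$ be bounded and continuous, and let $y\ge0$ solve \eqref{eq:log} on $\R$ with $y$ and $y'$ bounded. Take all limits at one fixed end, $+\infty$ or $-\infty$.
\begin{enumerate}
\item[(i)] If $\limsup y>0$, then $\limsup y\le\limsup a$.
\item[(ii)] If $\liminf y>0$, then $\liminf y\ge\liminf a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $y$ has no limit. Then $\limsup y$ is approached along local maxima that tend to the chosen end, and $\liminf y$ along local minima. By \eqref{eq:log}, $y\le a$ at a positive local maximum and $y\ge a$ at a positive local minimum. Both claims follow.

Suppose now that $y$ has a positive limit. The function $ry(a-y)=(sy-dy')'$ is the derivative of a bounded function, so it tends to zero along some sequence going to the chosen end. Along this sequence $a-y\to0$. Hence $\liminf a\le\lim y\le\limsup a$.
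\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $\sP\le s<\sCs$, and let $(U,V)$ be the solution obtained in Section~\ref{sec:limit}. We abbreviate $A_i(U,V)$ to $A_i$.

\emph{Step 1: the limit at $-\infty$.}
By (b), $U_i$ is nondecreasing on $(-\infty,0]$, with a limit in $[0,\sigma_i/2]$. A positive limit would be at least $\sigma_i$, by Lemma~\ref{lem:limits}(ii) and \eqref{eq:A}. So $U_i(-\infty)=0$. Lemma~\ref{lem:limits}(i) then gives $V_i(-\infty)=0$.

\emph{Step 2: no consumer vanishes.}
Suppose that $V_i\equiv0$. Then $A_i\ge\tau_i$, so (c) and Lemma~\ref{lem:limits}(ii) give $\liminf_{\xi\to+\infty}U_i\ge\tau_i$. Since $0<s<\sCs$, there is $\omega>0$ with
\[
e_i\tau_i>c_0:=\frac{s^2}{4D_i}+D_i\omega^2 .
\]
Choose a compact interval of length greater than $\pi/\omega$ on which $e_iU_i>c_0$. For large $n$, uniform convergence gives $e_i(U_i^n-V_i^n)>c_0$ on that interval. But $V_i^n$ is a strictly positive solution of
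\[
D_iy''-sy'+e_i(U_i^n-V_i^n)y=0
\]
there, contrary to Sturm's Lemma~\ref{lem:sturm}. Hence every $V_i$ is strictly positive.

\emph{Step 3: the limit at $+\infty$.}
By (c) and Step~2, all components have positive lower limits at $+\infty$. Both parts of Lemma~\ref{lem:limits} thus apply, and give
\begin{equation}\label{eq:chain}
\limsup|V_i-u_i^*|\le\limsup|U_i-u_i^*|\le\limsup|A_i-u_i^*| .
\end{equation}
Let $M:=\max_i\limsup|U_i-u_i^*|$. Since $(I+K)u^*=\mathbf 1$,
\[
A_i-u_i^*=-\kappa_{ii}(V_i-u_i^*)-\sum_{j\ne i}\kappa_{ij}(U_j-u_j^*).
\]
By the first inequality in \eqref{eq:chain}, this yields $\limsup|A_i-u_i^*|\le\Theta M$. The second then gives $M\le\Theta M$, so $M=0$ by \eqref{eq:weak}. Therefore $(U,V)(+\infty)=E^*$.
\end{proof}

\section{Nonexistence for \texorpdfstring{$s<\sP$}{s < sP}}

If $y\in C^1(\R)$ and $y(-\infty)=0$, the mean value theorem gives points $\xi_n\in(-n-1,-n)$ with $y'(\xi_n)\to0$. For any constants $s$ and $d$, therefore,
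\begin{equation}\label{eq:flux}
(sy-dy')(\xi_n)\to0 .
\end{equation}

\begin{lemma}\label{lem:L1}
If $(U,V)$ is a wave of speed $s$, then $s>0$ and $\int_{-\infty}^0U_i<\infty$ for every $i$.
\end{lemma}

\begin{proof}
Choose $R$ such that $A_i(U,V)-U_i\ge\frac12$ on $(-\infty,R]$. On this half-line, $(sU_i-d_iU_i')'\ge r_iU_i/2$. Integrating from $\xi_n$ and using \eqref{eq:flux}, we obtain
\[
0<\frac{r_i}2\int_{-\infty}^\xi U_i\le sU_i(\xi)-d_iU_i'(\xi)\qquad(\xi\le R).
\]
Thus the integral is finite. Since $U_i>0$ and $U_i(-\infty)=0$, some $\xi\le R$ has $U_i'(\xi)>0$. At that point the inequality forces $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose that a wave has speed $s<\sP$. By Lemma~\ref{lem:L1}, $s>0$, so there are $i$ and $\omega>0$ with $r_i>s^2/(4d_i)+d_i\omega^2$. The coefficient $r_i(A_i(U,V)-U_i)$ tends to $r_i$ at $-\infty$. It therefore exceeds $s^2/(4d_i)+d_i\omega^2$ on a half-line. As $U_i>0$, this contradicts Lemma~\ref{lem:sturm}.
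\end{proof}

\section{Nonexistence for \texorpdfstring{$s\ge\sCnec$}{s >= sCnec}}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Suppose that a wave has speed $s\ge2\sqrt{D_ie_i}$ for some $i$.

We first note that $U_i\le1$. Otherwise, by \eqref{eq:bc} and $u_i^*\le1$, the function $U_i$ would attain a maximum greater than $1$. There $U_i'=0$, $U_i''\le0$ and $A_i(U,V)-U_i<0$, which contradicts \eqref{eq:tw}.

Consequently $e_i(U_i-V_i)\le e_i\le s^2/(4D_i)$. By \eqref{eq:liou}, the function $e^{-s\xi/(2D_i)}V_i$ is convex on $\R$. It tends to zero at $+\infty$, so it is nonincreasing. In other words, $D_iV_i'\le sV_i/2$, and hence
\[
h:=sV_i-D_iV_i'\ge\frac s2V_i>0\qquad\text{on }\R .
\]
The consumer equation now gives
\[
h'=e_iV_i(U_i-V_i)\le\frac{2e_i}{s}\,U_i\,h .
\]
Integrating $h'/h$ over $[\xi,0]$ and using Lemma~\ref{lem:L1}, we find
\[
h(\xi)\ge h(0)\exp\Bigl(-\frac{2e_i}s\int_{-\infty}^0U_i\Bigr)>0\qquad\text{for all }\xi\le0 .
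\]
This contradicts \eqref{eq:flux} with $y=V_i$ and $d=D_i$.
\end{proof}

\section{Waves Beyond the Constructive Threshold}

\begin{proof}[Proof of Proposition~\ref{prop}]
Recall that $\sCex<\sCs\le\sCnec$. If $\sP<\sCex$, Theorem~\ref{thm:ex} gives $(\sCex,\sCs)\subseteq\mathcal S$. For an example with any $N$, take $d_i=r_i=D_i=1$, $e_i=8$ and $\kappa_{ij}=1/(2N)$. Then $\Theta=\frac12$ and $\sP=2<4=\sCex$.

If $K$ is diagonal, then $\tau_i=1$ for all $i$. Hence $\sCs=\sCnec$, and the two bounds in \eqref{eq:window} coincide.
\end{proof}

For the two-species example in \cite[Section~6]{CHHLW}, one has $\sP\approx0.51$, $\sCex\approx0.55$ and $\sCnec\approx1.83$, and the exact solution found there has speed $2/3$. For the same coefficients, Theorem~\ref{thm:ex} provides a wave at every speed from $\sP$ up to, but not including, $\sCs=2\sqrt{137/234}\approx1.53$.

\appendix

\section{Coexistence equilibrium}\label{app:eq}

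A strictly positive constant solution of \eqref{eq:pde} is a pair $(z,z)$ with $z=\mathbf 1-Kz$. By \eqref{eq:weak}, the map $z\mapsto\mathbf 1-Kz$ is a contraction of $\R^N$ in the maximum norm, and it sends $[0,1]^N$ into $[1-\Theta,1]^N$. Its unique fixed point $u^*=(I+K)^{-1}\mathbf 1$ therefore lies in $[1-\Theta,1]^N$.

\section{Sturm comparison lemma}

The following fact is classical.

\begin{lemma}\label{lem:sturm}
Let $d,\omega>0$ and $s\in\R$. Suppose that $y>0$ solves $dy''-sy'+cy=0$ on an interval on which $c\ge s^2/(4d)+d\omega^2$. Then the interval has length at most $\pi/\omega$.
\end{lemma}

\begin{proof}
With $w$ as in \eqref{eq:liou}, the function $q=w'/w$ satisfies $q'\le-\omega^2-q^2$. Hence $\arctan(q/\omega)$ has derivative at most $-\omega$, while its values stay in $(-\pi/2,\pi/2)$.
\end{proof}

\end{document}
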